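\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$\forall$-types and automorphic orbits in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every tuple in a non-abelian free group, how many automorphic orbits realize its $\forall$-type. If the tuple is non-trivial and $r$ is the least rank of a free factor containing a realization, there is one orbit when the group has rank at most $r+1$, and there are infinitely many otherwise. The main step is to show that an existentially closed subgroup of corank one in a free group is a free factor. We also give algorithms that decide equality of $\forall$-types and compute $r$.
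\end{abstract}

\maketitle

\section{Introduction}

In a non-abelian free group, the first-order type of a finite tuple determines its automorphic orbit. This is due to Nies \cite{Nie03} in rank 2, and to Perin and Sklinos \cite{PS12} and Ould Houcine \cite{Oul11} in higher rank. Nies needed only universal formulas, so the free group $F_2$ is \emph{$\forall$-homogeneous}. Kharlampovich and Natoli \cite{KN20} showed that this stronger property fails in every finite rank from 3 on, and in countable rank. They found a non-primitive element of $F_3$ with the $\forall$-type of a primitive element, and an existentially closed subgroup of rank 2 in $F_4$ that is not a free factor. Each example gives two orbits with the same $\forall$-type. This leaves open which $\forall$-types break into several orbits, and into how many.

Our main result (Theorem~\ref{main}) answers both questions, for all tuples and in all ranks. Call the least rank of a free factor containing a realization of the $\forall$-type of a non-trivial tuple the \emph{$\forall$-rank} of that tuple. We prove that \emph{in a free group of rank $n$, the $\forall$-type of a tuple of $\forall$-rank $r$ is realized by exactly one orbit if $n\le r+1$, and by infinitely many orbits if $n\ge r+2$}. More precisely, sort the realizations by the rank $m$ of the smallest free factor containing them. There is one orbit with $m=r$, there is none with $m=r+1$, and there are infinitely many for each finite $m$ with $r+2\le m\le n$.

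It follows that $F_3$ is not $\forall$-homogeneous even up to finitely many orbits, although every non-commuting tuple in $F_3$ is determined up to automorphism by its $\forall$-type. In infinite rank no non-trivial tuple is so determined. For comparison, Andr\'e \cite{And18} proved that a complete type in a finitely generated virtually free group is realized by only finitely many orbits.

The closest earlier positive result is due to Ould Houcine \cite{Oul11}: apart from the $\forall$-types of powers of a primitive element, two tuples with the same $\forall$-type correspond under an isomorphism between existentially closed subgroups. To pass from such an isomorphism to an automorphism, we prove that an existentially closed subgroup of rank $r$ in $F_{r+1}$ is a free factor (Theorem~\ref{corank}). Perin \cite{Per11} proved that elementary subgroups are free factors whatever their corank. For existentially closed subgroups, the example in \cite{KN20} shows that corank one is the best possible. Our infinite families of orbits come from a variation on the construction of \cite{KN20}, and we tell them apart by Fox calculus. Finally, we show that equality of $\forall$-types is decidable and that the $\forall$-rank is computable, so the classification is effective.

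\section{Preliminaries}

We work in the language of groups. Tuples are finite, and a tuple is \emph{non-trivial} if one of its entries is. Orbits of tuples are taken under the automorphism group. We often use that free groups of finite rank are Hopfian.

\begin{definition}
The \emph{$\forall$-type} $\tp_\forall^G(\bar a)$ of a tuple $\bar a$ in a group $G$ is the set of universal formulas that $\bar a$ satisfies in $G$. A subgroup $H\le G$ is \emph{existentially closed} if $\tp^H_\forall(\bar a)=\tp^G_\forall(\bar a)$ for all $\bar a\in H$. We write $(G,\bar a)\preceq(H,\bar b)$ if every existential formula true of $\bar a$ in $G$ is true of $\bar b$ in $H$.
\end{definition}

Two $\forall$-types are equal exactly when $\preceq$ holds in both directions. An embedding $G\to H$ taking $\bar a$ to $\bar b$ gives $(G,\bar a)\preceq(H,\bar b)$. Non-abelian free factors of free groups are elementary subgroups \cite{KM06,Sel06}, so $\forall$-types can be computed in them.

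\begin{remark}\label{discr}
Let $G$ be free of finite rank. By writing $\bar a$ and the witnesses to a formula as words in a basis, one sees that $(G,\bar a)\preceq(H,\bar b)$ if and only if, for every finite $S\subseteq G\setminus\set1$, some homomorphism $G\to H$ takes $\bar a$ to $\bar b$ and kills no element of $S$. In particular, a finitely generated $L\le G$ is existentially closed if and only if, for every such $S$, some retraction $G\to L$ kills no element of $S$.
\end{remark}

If $P$ is a free factor of a free group $F$ and $K\le F$, then $K\cap P$ is a free factor of $K$. So every tuple $\bar a\in F$ lies in a smallest free factor $\Fac(\bar a)$, which has finite rank.

\begin{definition}
Let $\bar a$ be a non-trivial tuple in a non-abelian free group $F$. The \emph{$\forall$-rank} of $\bar a$ is
$$\min\set{\rk\Fac(\bar b):\bar b\in F,\ \tp^F_\forall(\bar b)=\tp^F_\forall(\bar a)}.$$
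A subgroup $K\le F$ containing $\bar a$ is an \emph{algebraic extension} of $\ang{\bar a}$ if no proper free factor of $K$ contains $\bar a$.
\end{definition}

The group $\Fac(\bar a)$ is an algebraic extension of $\ang{\bar a}$ and contains all the others.

\begin{lemma}\label{takahasi}
\cite{Tak51,MVW07}
For a tuple $\bar a$ in a free group, $\ang{\bar a}$ has finitely many algebraic extensions, and bases for them can be computed.
\end{lemma}

A \emph{limit group} is a finitely generated fully residually free group. Equivalently, it is a finitely generated group satisfying the universal theory of $F_2$. We use the following standard properties (see \cite{KM98,CG05,BK17}). Limit groups are torsion-free and have finite classifying spaces, and their abelian subgroups are finitely generated. The centralizer of a non-trivial element is maximal abelian and malnormal.

\begin{definition}
Let $L$ be a non-abelian free group of finite rank. An \emph{iterated centralizer extension of $L$ of length $\ell$} is the last term of a chain $L=L_0<\cdots<L_\ell$ with
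$$L_j=\ang{L_{j-1},t_j\mid[Z_j,t_j]=1},$$
where $Z_j$ is the centralizer in $L_{j-1}$ of a non-trivial element. We write $\tau_j:L_\ell\to\Z$ for the exponent sum of $t_j$.
\end{definition}

Each $L_j$ is a limit group, and killing $t_j$ retracts it onto $L_{j-1}$. The next lemma rests on the embedding theorem of Kharlampovich and Myasnikov \cite{KM98}.

\begin{lemma}\label{ice}
\cite[Theorem~3.6 and Lemma~3.7]{KMS20}
Let $L$ be a non-abelian free subgroup of finite rank in a limit group $M$. Then $L$ is existentially closed in $M$ exactly when the identity of $L$ extends to an embedding of $M$ in an iterated centralizer extension of $L$.
\end{lemma}

We write $\chi$ for the Euler characteristic and $b_1$ for the first Betti number.

\begin{lemma}\label{euler}
Let $G$ be a non-trivial limit group.
\begin{enumerate}
\item $\chi(G)\le0$, with equality if and only if $G$ is abelian.
\item If there is a non-injective epimorphism $F_d\to G$, then $\chi(G)\ge2-d$.
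\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is in \cite{Koc10}. By \cite[Corollary~C]{BK17}, the first $\ell^2$-Betti number of $G$ is $-\chi(G)$. Consider the $\ell^2$-chain complex of a finite presentation of $G$ on the $d$ given generators. Since $G$ is infinite, $\ker\partial_1$ has von Neumann dimension $d-1$. Since the Cayley graph is not a tree, $\partial_2\ne0$. Hence $-\chi(G)<d-1$, which gives (2).
\end{proof}

Actions on trees are without inversions. A group is \emph{freely indecomposable relative to} a family of subgroups if it fixes a vertex whenever it acts on a tree with trivial edge stabilizers and each member of the family fixes a vertex. We need the following case of Wilton's version of a theorem of Shenitzer.

\begin{lemma}\label{wilton}
\cite[Theorem~18]{Wil12}
Consider a finite graph of finitely generated non-abelian free groups with infinite cyclic edge groups. If each vertex group is freely indecomposable relative to its incident edge groups, then the fundamental group is one-ended, and so is not free.
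\end{lemma}

\begin{remark}\label{trees}
Let a limit group $N$ act on a tree with abelian edge stabilizers, and let a non-abelian subgroup $L$ fix a vertex $v_0$. Then $L$ fixes no other vertex, so $v_0$ lies in every non-empty invariant subtree. Thus the convex hull $Y$ of $Nv_0$ is the minimal invariant subtree. It contains the axes of all hyperbolic elements and has no vertex of valence one. Its quotient is a finite graph of limit groups. We will use two facts about it.

First, if an edge of $Y$ has trivial stabilizer, then collapsing the other orbits of edges shows that $N=N'*N''$ with $L\le N'$ and $N''\ne1$.

Second, we have
\begin{equation}\label{count}
\chi(N_{v_0})-\chi(N)\ \ge\ \sum_v|\chi(N_v)|,
\end{equation}
where $v$ runs over the vertices of the quotient, other than $v_0$, that have non-abelian group. To see this, choose a maximal tree in the quotient and pair each $v\ne v_0$ with the edge $e(v)$ leading from $v$ toward $v_0$. In the formula $\chi(N)=\sum\chi(N_v)-\sum\chi(N_e)$, every $\chi(N_e)$ is $0$ or $1$. If $N_v=1$, the terms for $v$ and $e(v)$ cancel. Otherwise Lemma~\ref{euler}(1) applies to $N_v$.
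\end{remark}

\section{Orbits with a given $\forall$-type}

\subsection{Counterexamples}

We begin with a family of extensions of a free group $L$ that preserve the $\forall$-types of its tuples. The idea of forming a free amalgam inside a centralizer extension is taken from \cite[Example~3.1]{KN20}. The words are chosen to make Lemma~\ref{distinct} a short computation.

\begin{example}\label{example}
Let $L=L'*\ang z$ be free of finite rank $r\ge1$. Fix $k\ge1$, and let $d\ge2$. Put
$$B=\ang{z,x_1,\ldots,x_k},\qquad N=L'*B,$$
where the $x_i$ are new letters, and set
$$X=x_1^2\cdots x_k^2,\qquad y=XzX^{-1},\qquad u=zy^d=zXz^dX^{-1}.$$
The cyclic word $u$ has just one maximal block of positive letters $x_i$, so it is not a proper power. Hence $N_1=\ang{N,t\mid[u,t]=1}$ is a centralizer extension of $N$.

Since $z$ and $y$ do not commute, the subgroup $A=\ang{L,y}$ satisfies
$$A=L*\ang y=L'*\ang y*\ang u.$$
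Let $M_d=\ang{A,tBt^{-1}}\le N_1$. By Britton's lemma,
$$M_d=A*_{\ang u}tBt^{-1}=L'*\ang y*tBt^{-1}.$$
So $M_d$ is a free group of rank $r+k+1$ containing $L$. It has a basis consisting of a basis of $L'$ and the elements $y$, $p=tzt^{-1}$ and $q_i=tx_it^{-1}$. In this basis,
\begin{equation}\label{word}
z=p\,Q\,p^d\,Q^{-1}y^{-d},\qquad\text{where } Q=q_1^2\cdots q_k^2.
\end{equation}
For $\bar b\in L$, Lemma~\ref{ice} gives the second step in the chain
$$(M_d,\bar b)\preceq(N_1,\bar b)\preceq(N,\bar b)\preceq(L*\ang{x_1},\bar b)\cong(A,\bar b)\preceq(M_d,\bar b).$$
Therefore
\begin{equation}\label{sametype}
\tp_\forall^{M_d}(\bar b)=\tp_\forall^{L*\Z}(\bar b)\qquad\text{for all }\bar b\in L.
\end{equation}
In particular, $L$ is existentially closed in $M_d$ when $r\ge2$.
\end{example}

\begin{lemma}\label{distinct}
No proper free factor of $M_d$ contains $L$. If $d\ne d'$, no isomorphism $M_d\to M_{d'}$ maps $L$ onto $L$.
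\end{lemma}

\begin{proof}
We use a form of the jump loci defined by Fox calculus (see \cite{Hir97}). Let $H\le M$ be free groups of finite rank. For $\lambda\in\Hom(M,\CC^*)$, a \emph{$\lambda$-derivation} is a map $\delta:M\to\CC$ with $\delta(gh)=\delta(g)+\lambda(g)\delta(h)$. It is determined by its values on a basis, and these are arbitrary. Let $V(M,H)\subseteq\Hom(M,\CC^*)$ be the set of $\lambda$ such that $\lambda(H)=1$ and the space of $\lambda$-derivations vanishing on $H$ has dimension greater than $\rk M-\rk H$.

The homeomorphism type of $V(M,H)$, in the usual topology, is an invariant of the pair. If $M=M'*\Z$ with $H\le M'$, then $V(M,H)=V(M',H)\times\CC^*$, which has no isolated point.

We compute $V(M_d,L)$. A character $\lambda$ trivial on $L'$ is given by $\alpha=\lambda(p)$, $\beta=\lambda(y)$ and $\gamma_i=\lambda(q_i)$. Put $\gamma=(\gamma_1\cdots\gamma_k)^2$ and $[d]_\xi=1+\xi+\cdots+\xi^{d-1}$. From (\ref{word}) we get $\lambda(z)=\alpha^{d+1}\beta^{-d}$ and
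\begin{align*}
\delta(z)&=\bigl(1+\alpha\gamma[d]_\alpha\bigr)\delta(p)+\alpha(1-\alpha^d)\,\delta(Q)-\alpha^{d+1}\beta^{-d}[d]_\beta\,\delta(y),\\
\delta(Q)&=\sum_{i=1}^k\gamma_1^2\cdots\gamma_{i-1}^2(1+\gamma_i)\,\delta(q_i).
\end{align*}
The character $\lambda$ lies in $V(M_d,L)$ if and only if $\lambda(z)=1$ and $\delta(z)$ is the zero linear form in $\delta(p),\delta(y),\delta(q_1),\ldots,\delta(q_k)$.

The coefficient of $\delta(y)$ vanishes exactly when $\beta^d=1\ne\beta$, and then $\lambda(z)=1$ reads $\alpha^{d+1}=1$. If $\alpha=1$, the only remaining condition is $\gamma=-1/d$. This gives $2(d-1)$ components, each homeomorphic to $(\CC^*)^{k-1}$. If $\alpha\ne1$, then $\alpha^d\ne1$, so every $\gamma_i$ must be $-1$. The coefficient of $\delta(p)$ is then $[d+1]_\alpha=0$. This gives $d(d-1)$ isolated points.

Thus $V(M_d,L)$ has isolated points, which proves the first assertion. It has $(d-1)(d+2)$ components, which proves the second.
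\end{proof}

\subsection{Existentially closed subgroups of corank one}

Example~\ref{example} raises the rank by at least two. The aim of this subsection is to show that this is unavoidable.

\begin{theorem}\label{corank}
Let $r\ge2$, and let $L$ be an existentially closed subgroup of rank $r$ in a free group $M$ of rank $r+1$. Then $L$ is a free factor of $M$.
\end{theorem}

Throughout the subsection, $L$ is free of finite rank $r\ge2$.

\begin{remark}\label{retract}
Suppose $L$ is a retract of a finitely generated group $N$. Then the homomorphisms $N\to\Z$ that vanish on $L$ form a free abelian group of rank $b_1(N)-r$. If $N$ is free of rank $r+1$, then any proper free factor of $N$ containing $L$ equals $L$, because it has rank at most $r$ and retracts onto $L$.
\end{remark}

The proof uses three lemmas. The first settles the case in which $L$ is a vertex group of a cyclic splitting of $M$. The other two will produce such a splitting.

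\begin{lemma}\label{vertex}
Let $L$ and $M$ be as in Theorem~\ref{corank}. Suppose $M$ acts on a tree with cyclic, possibly trivial, edge stabilizers, and $L$ is the stabilizer of a vertex $v_0$. Then $L$ is a free factor of $M$.
\end{lemma}

\begin{proof}
Suppose not. By Remark~\ref{retract}, $L$ lies in no proper free factor of $M$. Pass to the minimal subtree, whose edge stabilizers are then infinite cyclic, and collapse all edges with no endpoint in $Mv_0$. The resulting tree is minimal, and $v_0$ still has stabilizer $L$.

The subgroup $L$ is malnormal in $M$. Indeed, let $\pi:M\to L$ be a retraction, and suppose $c$ and $g^{-1}cg$ are non-trivial elements of $L$. Then $g^{-1}cg=\pi(g)^{-1}c\,\pi(g)$, so $g\pi(g)^{-1}$ lies in both $\ker\pi$ and the centralizer of $c$. This centralizer is cyclic and $\pi$ is injective on it, so $g=\pi(g)\in L$.

Consequently no edge joins two translates of $v_0$. A vertex outside $Mv_0$ is adjacent to at least two such translates, and the corresponding edge stabilizers intersect trivially. So its stabilizer is non-abelian. Since $\chi(L)-\chi(M)=1$, inequality (\ref{count}) shows that the quotient graph has exactly two vertices, with groups $L$ and $B$, where $B$ has rank 2. Every edge joins these two vertices. Let $E_1,\ldots,E_k\le B$ be the edge groups. The group $B$ is freely indecomposable relative to them, since otherwise we could refine the splitting at $B$ and place $L$ in a proper free factor of $M$.

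By Remark~\ref{discr} we can choose $\pi$ with $\pi(B)$ non-abelian. As $B$ has rank 2, $\pi$ is injective on $B$. The edge map $E_i\to L$ has the form
$$x\mapsto g_ixg_i^{-1}=\pi(g_i)\pi(x)\pi(g_i)^{-1}$$
for some $g_i\in M$. After composing it with an inner automorphism of $L$, we may assume it is $\pi|_{E_i}$.

Let $K$ be the smallest free factor of $L$ containing $\pi(B)$. Suppose $K$ acts on a tree with trivial edge stabilizers and each $\pi(E_i)$ fixes a vertex. Then $\pi(B)$ fixes a vertex. The stabilizer of that vertex is a free factor of $K$, so it is $K$. Thus $K$ is freely indecomposable relative to the $\pi(E_i)$. Replacing the vertex group $L$ by $K$ gives a graph of groups whose fundamental group is a subgroup of $M$, hence free. This contradicts Lemma~\ref{wilton}.
\end{proof}

\begin{lemma}\label{extremal}
Let $L_\ell$ be an iterated centralizer extension of $L$, and let $N$ be a finitely generated group with $L\le N\le L_\ell$.
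\begin{enumerate}
\item $\chi(N)\le\chi(L)$.
\item If $\chi(N)=\chi(L)$ and $N\ne L$, then some $\tau_j$ is non-zero on $N$.
\item If moreover $b_1(N)\le r+1$, then $N=\ang{L,t\mid[c,t]=1}$ for some $t\in N$ and some non-trivial $c\in L$ that is not a proper power in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. We may assume that $N_0=N\cap L_{\ell-1}$ is not all of $N$. Let $N$ act on the Bass-Serre tree of
$$L_\ell=L_{\ell-1}*_{Z_\ell}(Z_\ell\times\ang{t_\ell}).$$
Let $v_0$ be the vertex fixed by $L_{\ell-1}$, and call its $L_\ell$-translates \emph{principal}. Let $Y$ be the minimal $N$-invariant subtree. By (\ref{count}) and induction, $\chi(N)\le\chi(N_0)\le\chi(L)$. This proves (1).

Suppose $\chi(N)=\chi(L)$. Then $\chi(N_0)=\chi(L)$, and by (\ref{count}) every vertex of $Y$ outside $Nv_0$ has abelian stabilizer in $N$. No edge of $Y$ has trivial stabilizer in $N$. Otherwise $N=N'*N''$ as in Remark~\ref{trees}, and (1) applied to $N'$ gives $\chi(N)\le\chi(N')-1<\chi(L)$.

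Since $Z_\ell$ is maximal abelian and malnormal in $L_{\ell-1}$, non-trivial elements fixing two distinct edges at a principal vertex do not commute. So every principal vertex of $Y$ has non-abelian stabilizer in $N$, and hence lies in $Nv_0$. Let $w$ be a neighbor of $v_0$ in $Y$. It has another neighbor in $Y$, and any such neighbor is $gv_0$ for some $g\in N$. Then $g\in L_{\ell-1}t_\ell^iL_{\ell-1}$ with $i\ne0$, so $\tau_\ell(g)\ne0$. This proves (2).

Now suppose also that $b_1(N)\le r+1$. If $N_0\ne L$, then by induction some $\tau_j$ with $j<\ell$ is non-zero on $N_0$, while $\tau_\ell$ vanishes on $N_0$. So $\tau_j$ and $\tau_\ell$ are linearly independent on $N$, contrary to Remark~\ref{retract}. Hence $N_0=L$.

Take $w$ and $g$ as above. All edges at $w$ have the same stabilizer in $N$. It is the intersection of $L$ with a maximal abelian subgroup of $L_{\ell-1}$, so it is a maximal cyclic subgroup $\ang c$ of $L$. Since $c$ fixes $gv_0$, we have $g^{-1}cg\in L$. Applying a retraction $\pi:L_\ell\to L$ shows that $g\pi(g)^{-1}$ commutes with $c$. The fixed set of $c$ is the star of $w$, so $g\pi(g)^{-1}$ fixes $w$. It also takes $v_0$ to $gv_0$. Thus $N_w$ is transitive on the edges of $Y$ at $w$, and the quotient of $Y$ is a star with central group $L$.

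The group $N_w$ is abelian, and $\tau_\ell|_{N_w}$ has kernel $\ang c$ and non-zero image. So $N_w=\ang c\times\Z$. Each leaf of the star therefore adds one to $b_1(N)$, and there is exactly one leaf. This proves (3).
\end{proof}

\begin{lemma}\label{heights}
Let $G=\ang{L,t\mid[c,t]=1}$, where $c\in L$ is non-trivial and not a proper power. Let $T$ be the Bass-Serre tree of this HNN extension, and let $\tau:G\to\Z$ be the exponent sum of $t$. Suppose $A$ is free of rank $r+1$ and $L\le A\le\ker\tau$. If $u_1,u_2\in A$ are hyperbolic on $T$ and $u_2=su_1s^{-1}$ with $s\in G$, then $\tau(s)=0$.
\end{lemma}

\begin{proof}
Give the vertex $gL$ of $T$ the \emph{height} $\tau(g)$. The heights of adjacent vertices differ by one, and $A$ preserves heights. For hyperbolic $g\in A$, the heights along the axis of $g$ are periodic, so they form a finite interval $I(g)\subseteq\Z$ with two distinct endpoints. We have $I(u_2)=I(u_1)+\tau(s)$. It is therefore enough to show that the intervals $I(g)$ are totally ordered by inclusion.

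Let $v_0$ be the vertex $L$, and let $Y$ be the minimal $A$-invariant subtree. Call an edge of $Y$ \emph{free} if its stabilizer in $A$ is trivial. The edges going up from $v_0$ correspond to the cosets $h\ang c$ in $L$ and have $G$-stabilizers $h\ang ch^{-1}$. The same holds for the edges going down. Hence, if two distinct edges leave a vertex in the same direction, non-trivial elements of their stabilizers do not commute. Applying this at a highest and at a lowest vertex of an axis, we obtain:
\begin{itemize}
\item[($*$)] Each endpoint of $I(g)$ is the height of a vertex on the axis of $g$ that either has non-abelian stabilizer in $A$ or belongs to a free edge of the axis.
\end{itemize}

Suppose $Y$ has no free edge. By (\ref{count}), at most two $A$-orbits of vertices of $Y$ have non-abelian stabilizers. By ($*$), their heights are the endpoints of every $I(g)$, so all these intervals coincide.

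Suppose $Y$ has a free edge. Collapse all edges that are not free. This gives a minimal $A$-tree $S$ with trivial edge stabilizers, which is not a point. Let $\Delta$ be its quotient graph of groups. The stabilizer of the image of $v_0$ is a proper free factor of $A$, so it is $L$ by Remark~\ref{retract}. Hence $b_1(\Delta)$ and the ranks of the other vertex groups add up to one, where $b_1(\Delta)$ refers to the underlying graph. By minimality, a vertex of valence one has non-trivial group. So $\Delta$ is one of the following:
\begin{itemize}
\item a segment, with groups $L$ and $\Z$ at its two ends;
\item a circle, with $L$ at one vertex;
\item a circle with a tail attached, with $L$ at the far end of the tail.
\end{itemize}
All remaining vertex groups are trivial. In particular, if a vertex $w$ of $Y$ has non-abelian stabilizer in $A$, that stabilizer lies in an $A$-conjugate of $L$. Since it fixes only one vertex, $w\in Av_0$, and so $w$ has height $0$.

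Let $g\in A$ be hyperbolic on $T$. One endpoint of $I(g)$ is non-zero, so by ($*$) the axis contains a free edge. It therefore maps onto a line in $S$. This line projects to a periodic path in $\Delta$ that can backtrack only at vertices with non-trivial group. Such a path either covers all of $\Delta$, or, in the third case, covers exactly the circle.

Let $J$ be the smallest interval containing the heights of the endpoints of all free edges. In the third case, define $J_0\subseteq J$ in the same way from the free edges lying over the circle. If the path covers $\Delta$, then $I(g)\supseteq J$, and by ($*$) the interval $I(g)$ is either $J$ or the convex hull of $J\cup\set0$. Otherwise the axis misses $Av_0$, and ($*$) gives $I(g)=J_0$. These three intervals are nested.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corank}]
By Lemma~\ref{ice}, $M$ embeds over $L$ in an iterated centralizer extension $L_\ell$. Choose the extension and the embedding with $\ell$ as small as possible. Then $\ell\ge1$, and the retraction $\rho:L_\ell\to L_{\ell-1}$ is not injective on $M$. In particular, $A=M\cap L_{\ell-1}$ is not all of $M$.

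Regard $L_\ell$ as an HNN extension of $L_{\ell-1}$, and consider the minimal $M$-invariant subtree of its Bass-Serre tree. The edge stabilizers in $M$ are cyclic, and $A$ is the stabilizer of a vertex $v_0$. If an edge stabilizer is trivial, we are done by Remarks~\ref{trees} and~\ref{retract}. If $A=L$, we are done by Lemma~\ref{vertex}. Assume that neither happens.

Since $A$ retracts onto its proper subgroup $L$, it has rank at least $r+1$. By (\ref{count}), it has rank exactly $r+1$, and all other vertex groups of the quotient are cyclic. In $L_\ell$, each edge stabilizer is maximal abelian in both adjacent vertex stabilizers. So each of these cyclic vertex groups equals all of its incident edge groups. Collapsing a maximal tree of the quotient therefore presents $M$ as a multiple HNN extension of $A$. There is at least one stable letter because $A\ne M$, and at most one by Remark~\ref{retract}. Thus
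\begin{equation}\label{hnn}
M=\ang{A,s\mid su_1s^{-1}=u_2},\qquad u_1,u_2\in A\setminus\set1.
\end{equation}

Let $G=\rho(M)$, so that $L<A\le G\le L_{\ell-1}$ and $b_1(G)\le r+1$. By Lemma~\ref{euler}(2), $\chi(G)\ge1-r=\chi(L)$. Lemma~\ref{extremal} now gives $G=\ang{L,t\mid[c,t]=1}$, with $c$ not a proper power. Let $T$ and $\tau$ be as in Lemma~\ref{heights}. Both $\tau\rho$ and the exponent sum of $s$ are epimorphisms $M\to\Z$ that vanish on $L$. By Remark~\ref{retract} they agree up to sign. Hence $\tau(A)=0$ and $\tau(\rho(s))=\pm1$.

The element $\rho(s)$ conjugates $u_1$ to $u_2$ in $G$, so by Lemma~\ref{heights} both $u_1$ and $u_2$ are elliptic on $T$. We can therefore refine (\ref{hnn}), replacing $A$ by the graph of groups given by its action on $T$. The result is a splitting of $M$ over cyclic groups in which $L$ is a vertex group, and Lemma~\ref{vertex} applies.
\end{proof}

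\begin{corollary}
For finite $n\ge r\ge2$, the group $F_n$ has an existentially closed subgroup of rank $r$ that is not a free factor if and only if $n\ge r+2$. Every existentially closed subgroup of $F_3$ is a free factor.
\end{corollary}

\begin{proof}
A retract of rank $n$ in $F_n$ is the whole group. So the first statement follows from Theorem~\ref{corank}, Example~\ref{example} and Lemma~\ref{distinct}. An existentially closed subgroup $H$ of $F_3$ is non-abelian. Every finite subset of $H$ lies in a 3-generated subgroup of $H$, so $H$ has no free factor of rank 4. Thus $H$ has rank 2 or 3.
\end{proof}

\subsection{Counting orbits}

The link between $\forall$-types and existentially closed subgroups is due to Ould Houcine \cite[Section~4]{Oul11}. We include the argument in order to have the exact statement we need.

\begin{proposition}\label{core}
Let $\bar a$ and $\bar b$ be tuples in a non-abelian free group $F$ that have the same $\forall$-type and have $\forall$-rank $r\ge2$. Suppose $L=\Fac(\bar b)$ has rank $r$, and let $M=\Fac(\bar a)$. Then there is an embedding $f:L\to M$ such that $f(\bar b)=\bar a$ and $f(L)$ is existentially closed in $M$.
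\end{proposition}

\begin{proof}
Both $L$ and $M$ are non-abelian, so $\tp^L_\forall(\bar b)=\tp^M_\forall(\bar a)$. We claim there is a finite $S\subseteq L\setminus\set1$ such that every homomorphism $L\to M$ that takes $\bar b$ to $\bar a$ and kills no element of $S$ is injective.

If not, there are non-injective homomorphisms $f_i:L\to M$ with $f_i(\bar b)=\bar a$ such that each non-trivial element is killed by only finitely many $f_i$. Their images have rank less than $r$ and are eventually non-abelian. Write $f_i(L)=K_i*R_i$, with $K_i$ an algebraic extension of $\ang{\bar a}$. By Lemma~\ref{takahasi} we may pass to a subsequence on which $K_i$ and $\rk R_i$ are constant. The pairs $(f_i(L),\bar a)$ are then all isomorphic to one pair $(N,\bar a)$ with $N\le M$. By Remark~\ref{discr},
$$(L,\bar b)\preceq(N,\bar a)\preceq(M,\bar a)\preceq(L,\bar b).$$
But $N$ is isomorphic to a non-abelian free factor of $F$ of rank less than $r$. This contradicts the definition of $r$ and proves the claim.

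Let $S'$ be the set given by the claim in the case $\bar a=\bar b$. By the claim and Remark~\ref{discr}, there is an embedding $f:L\to M$ with $f(\bar b)=\bar a$. Given a finite $R\subseteq M\setminus\set1$, choose $g:M\to L$ that takes $\bar a$ to $\bar b$ and kills no element of $R\cup f(S')$. Then $\phi=gf$ is an injective endomorphism of $L$ fixing $\bar b$. The groups $L\ge\phi(L)\ge\phi^2(L)\ge\cdots$ are algebraic extensions of $\ang{\bar b}$, so this chain stabilizes and $\phi$ is onto. Now $f\phi^{-1}g$ is a retraction $M\to f(L)$ that kills no element of $R$. By Remark~\ref{discr}, $f(L)$ is existentially closed.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be a free group of finite or infinite rank $n\ge2$, and let $\bar a\in F$ be a non-trivial tuple of $\forall$-rank $r$. For an integer $m$ with $r\le m\le n$, let
$$\Omega_m=\set{\bar c\in F:\tp^F_\forall(\bar c)=\tp^F_\forall(\bar a),\ \rk\Fac(\bar c)=m}.$$
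\begin{enumerate}
\item If $m=r$, then $\Omega_m$ is a single orbit.
\item If $m=r+1$, then $\Omega_m$ is empty.
\item If $m\ge r+2$, then $\Omega_m$ is a union of infinitely many orbits.
\end{enumerate}
In particular, the $\forall$-type of $\bar a$ is realized by one orbit if $n\le r+1$, and by infinitely many orbits otherwise.
\end{theorem}

\begin{proof}
Each $\Omega_m$ is invariant under automorphisms. Fix $\bar b\in\Omega_r$ and put $L=\Fac(\bar b)$. Note that any isomorphism between finitely generated free factors of $F$ extends to an automorphism of $F$.

For (1) and (2), let $\bar c\in\Omega_m$ with $m\le r+1$. We show that $\bar c$ is in the orbit of $\bar b$. Suppose $r=1$. After applying an automorphism to $\bar c$, we may assume that $\bar b$ and $\bar c$ lie in the same free factor of rank 2. That factor is $\forall$-homogeneous by \cite{Nie03}, so we are done. Suppose $r\ge2$, and let $f:L\to\Fac(\bar c)$ be given by Proposition~\ref{core}. If $m=r$, then $f(L)$ is a retract of full rank, so $f$ is onto and extends to an automorphism of $F$. If $m=r+1$, then by Theorem~\ref{corank}, $f(L)$ is a proper free factor of $\Fac(\bar c)$ containing $\bar c$. This is impossible.

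For (3), apply Example~\ref{example} to $L$ with $k=m-r-1$. Fix a free factor $P$ of $F$ of rank $m$ and isomorphisms $\iota_d:M_d\to P$ for $d\ge2$. Put $\bar c_d=\iota_d(\bar b)$. By (\ref{sametype}),
$$\tp^F_\forall(\bar c_d)=\tp^{M_d}_\forall(\bar b)=\tp^{L*\Z}_\forall(\bar b)=\tp^F_\forall(\bar b).$$
The group $\iota_d(L)$ is an algebraic extension of $\ang{\bar c_d}$, so it lies in $\Fac(\bar c_d)$, which is a free factor of $P$. By Lemma~\ref{distinct}, $\Fac(\bar c_d)=P$. Thus $\bar c_d\in\Omega_m$.

Suppose that for infinitely many $d$ there are automorphisms $\sigma_d$ of $F$ taking $\bar c_d$ to one tuple $\bar c$. Each $\sigma_d\iota_d$ maps $M_d$ isomorphically onto $\Fac(\bar c)$, and maps $L$ onto an algebraic extension of $\ang{\bar c}$. By Lemma~\ref{takahasi}, two different values of $d$ give the same extension, contrary to Lemma~\ref{distinct}. So each orbit contains $\bar c_d$ for only finitely many $d$.
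\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item In a free group of rank at least 3, the $\forall$-type of a primitive element is realized by infinitely many orbits.
\item In $F_3$, a non-trivial tuple is determined up to automorphism by its $\forall$-type if and only if it does not have the $\forall$-type of a tuple of powers of one primitive element. In particular, every tuple with two non-commuting entries is so determined.
\item In a free group of infinite rank, the $\forall$-type of every non-trivial tuple is realized by infinitely many orbits.
\item The $\forall$-type of any non-trivial tuple in a non-abelian free group is the universal part of infinitely many complete types of the theory of non-abelian free groups.
\end{enumerate}
\end{corollary}

\begin{proof}
The first three statements are cases of Theorem~\ref{main}. For the last, realize the $\forall$-type in $F_j$ for some finite $j\ge2$. In $F_{j+2}$ it is realized by infinitely many orbits, and these have different complete types by \cite{PS12,Oul11}.
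\end{proof}

\section{Computing the $\forall$-rank}

We finish by showing that one can decide which case of Theorem~\ref{main} holds for a given tuple. We use two known results. Makanin \cite{Mak84} proved that the existential theory of a free group, with constants, is decidable. Groves and Wilton \cite{GW09} gave algorithms, uniform over iterated centralizer extensions, that compute centralizers and presentations of finitely generated subgroups. These allow one to list the iterated centralizer extensions of a free group, and to test whether a homomorphism from a free group of finite rank to one of them is injective.

\begin{theorem}
There are algorithms that, given non-trivial tuples $\bar a,\bar b$ in a non-abelian free group $F$ of finite rank, decide whether $\tp^F_\forall(\bar a)=\tp^F_\forall(\bar b)$ and compute the $\forall$-rank of $\bar a$. Hence it is decidable whether the $\forall$-type of $\bar a$ determines its orbit.
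\end{theorem}

\begin{proof}
We claim that $(F,\bar a)\preceq(F,\bar b)$ if and only if some embedding of $F$ in an iterated centralizer extension of $F$ takes $\bar a$ to $\bar b$. Such an embedding suffices, by Lemma~\ref{ice}. Conversely, suppose $(F,\bar a)\preceq(F,\bar b)$. The homomorphisms of Remark~\ref{discr} define an embedding $f$ of $F$ in an ultrapower of $F$, taking $\bar a$ to the diagonal copy of $\bar b$. The subgroup generated by $f(F)$ and the diagonal copy of $F$ is a limit group in which the diagonal copy is existentially closed. Lemma~\ref{ice} now proves the claim.

To decide whether $(F,\bar a)\preceq(F,\bar b)$, run two searches in parallel. One looks for an embedding as in the claim. The other looks for an existential formula true of $\bar a$ and false of $\bar b$. Exactly one of them stops. So equality of $\forall$-types is decidable. This also applies to tuples in different non-abelian free groups, since both groups are free factors of a common one.

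Finally, the $\forall$-rank $r$ of $\bar a$ is the least rank of an algebraic extension $K$ of $\ang{\bar a}$ such that
$$\tp_\forall^{K*\Z}(\bar a)=\tp_\forall^F(\bar a).$$
Indeed, if such a $K$ had rank less than $r$, then identifying $K*\Z$ with a free factor of $F$ would contradict the definition of $r$. In the other direction, take $\bar c\in\Omega_r$. There is an embedding of $\Fac(\bar c)$ in $F$ taking $\bar c$ to $\bar a$. For $r\ge2$ this is Proposition~\ref{core}. For $r=1$, restrict any endomorphism of $F$ that takes $\bar c$ to $\bar a$. The image of this embedding is a group $K$ as above, of rank $r$. By Lemma~\ref{takahasi}, we can list the finitely many candidates for $K$ and test each one.
\end{proof}

\end{document}
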